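\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\uord}{\overline{\mathrm{ord}}}
\newcommand{\lord}{\underline{\mathrm{ord}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
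\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}

\title[Ricci curvature, volume growth, and nilpotency]{Volume growth and nilpotency for complete manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the volume growth of an open manifold $M$ with $\Ric\ge0$ limits how far $\pi_1(M)$ is from being abelian, independently of the dimension. Let $d_1,d_2,\dots$ be the ranks of the lower central quotients of a nilpotent subgroup of finite index. With no further assumption, the order of volume growth is at least $1+0.92\,(i-1)d_i$ for every $i$, and $0.92$ cannot be replaced by a number greater than $1$. If the escape rate is not maximal, for instance if $M$ has sublinear diameter growth, then the order is at least
$$1+\sum_i (i-1)^2d_i,$$
which is optimal for every finitely generated torsion-free nilpotent group. In this case we also have $\dim M\ge 1+\sum_i(2i-1)^2d_i$.
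\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be an open (complete and noncompact) manifold with $\Ric\ge0$. Its fundamental group has a nilpotent subgroup of finite index \cite{Mil,Gro,KW}, although it need not be finitely generated \cite{BNS}. For closed manifolds, the splitting theorem upgrades ``nilpotent'' to ``abelian'' \cite{CG}. For open manifolds, Wei \cite{Wei} realized every finitely generated torsion-free nilpotent group. Nonabelian nilpotent structure therefore needs room at infinity. We study how much room it needs, measured by volume.

The closest earlier results are due to Navarro, Pan, and Zhu.\\
(1) If $M$ has linear volume growth, then $\pi_1(M)$ is virtually abelian \cite{NPZ1}; see also Huang--Huang \cite{HH}.\\
(2) The same holds if $M$ has sublinear diameter growth and the function
$$\RV(s)=\limsup_{r\to\infty}\frac{\vol B_{rs}(p)}{\vol B_r(p)}$$
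is $o(s^2)$ \cite[Theorem A]{NPZ2}.\\
(3) If $M^n$ has sublinear diameter growth and $\pi_1(M)$ contains a torsion-free nilpotent group of rank $k$ and step $\ell\ge2$, then $n\ge4\ell(\ell-1)+k+1$ \cite[Theorem A]{NPZ3}.\\
In each case the asymptotic cones of $M$ are one-dimensional, and the proofs depend on this. The first two results stop below quadratic growth. They leave open whether a bound such as $\vol B_r(p)\le Cr^{10}$ restricts the nilpotency step at all when the dimension is arbitrary.

Our goal is to treat every order of growth, with no assumption on asymptotic cones. We write
$$\uord(M)=\limsup_{r\to\infty}\frac{\log\vol B_r(p)}{\log r},\qquad \lord(M)=\liminf_{r\to\infty}\frac{\log\vol B_r(p)}{\log r}.$$
Take a nilpotent subgroup $\mathcal N\le\pi_1(M)$ of finite index, with lower central series $\mathcal N_1=\mathcal N$, $\mathcal N_{i+1}=[\mathcal N,\mathcal N_i]$, and set
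$$d_i=\dim_{\mathbb Q}\,(\mathcal N_i/\mathcal N_{i+1})\otimes\mathbb Q .$$
These numbers do not depend on $\mathcal N$. Our main results are as follows.

\begin{mainthm}\label{A}
Let $M$ be an open manifold with $\Ric\ge0$. Then for every $i\ge2$,
$$\uord(M)\ \ge\ 1+\big(2(\sqrt3-1)\,i-2\big)d_i\ \ge\ 1+(4\sqr t3-6)(i-1)d_i .$$
In particular, every finitely generated subgroup of $\pi_1(M)$ is virtually nilpotent of step at most $0.69\,(\uord(M)+1)$.
\end{mainthm}

Here $4\sqrt3-6=0.928\ldots$. We assume neither a dimension bound, nor a diameter bound, nor finite generation. Products with flat tori show that $d_1$ cannot be controlled.

The exact answer is available under a mild condition on Pan's escape rate $E(M,p)\in[0,\frac12]$, which we recall in Section \ref{ss:nil}. The condition holds whenever $M$ is polar at infinity, and in particular under sublinear diameter growth \cite[Proposition 3.2]{NPZ1}.

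\begin{mainthm}\label{B}
Let $M^n$ be an open manifold with $\Ric\ge0$, infinite fundamental group, and $E(M,p)\ne\frac12$. Then
$$\lord(M)\ \ge\ 1+\sum_i(i-1)^2d_i\qquad\text{and}\qquad n\ \ge\ 1+\sum_i(2i-1)^2d_i .$$
\end{mainthm}

\begin{rem}
The volume estimate in Theorem \ref{B} is optimal. Let $\Gamma$ be a nonabelian finitely generated torsion-free nilpotent group, and let $\nu>1+\sum(i-1)^2d_i$. Then there is an open manifold with $\Ric>0$, sublinear diameter growth, $\pi_1(M)=\Gamma$, and $\vol B_r(p)\sim Cr^\nu$ (Example \ref{ex}). Groups of step $2$ show that the constant $4\sqrt3-6$ in Theorem \ref{A} cannot be raised above $1$.
\end{rem}

\begin{rem}
Iterating the definition of $\RV$ gives $\uord(M)\le\log\RV(s)/\log s$ for every $s>1$. Under the assumptions of Theorem \ref{B} we therefore have $\RV(s)\ge s^{1+\sum(i-1)^2d_i}$. The exponent $2$ in (2) is thus the first of a sequence of sharp thresholds: steps $2,3,4,\dots$ require volume growth of order $2,6,15,\dots$.
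\end{rem}

\begin{rem}
Since $(2i-1)^2=4i(i-1)+1$, the dimension estimate in Theorem \ref{B} implies the inequality in (3). Navarro, Pan, and Zhu ask in \cite{NPZ3} whether sublinear diameter growth can be dropped there. Theorem \ref{B} answers this for all manifolds of non-maximal escape rate.
\end{rem}

We do not obtain the sharp estimates in the remaining case.

\begin{quest}
Does Theorem \ref{B} hold when $E(M,p)=\frac12$? In particular, is $\uord(M)\ge1+d_2$ always true?
\end{quest}

Theorem \ref{A} comes from an estimate for distorted central subgroups.

\begin{thm}\label{thm:dist}
Let $M$ be an open manifold with $\Ric\ge0$, let $(\widehat M,\hat p)\to(M,p)$ be a normal cover, and let $\Lambda=\Z^d$ be a central subgroup of its covering group. Suppose that for some $\alpha,C>0$,
$$d(\hat p,\lambda\hat p)\le C|\lambda|^{1/(1+\alpha)}\quad\text{for all }\lambda\in\Z^d .$$
Then $\uord(M)\ge1+(2\eta\alpha-\eta^2)\,d$, where $\eta=\min\{\alpha,\sqrt3-1\}$.
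\end{thm}

The papers \cite{NPZ2,NPZ3} recover a weighted metric $\mathrm dr^2+g_r$ on an asymptotic cone of a covering space and use its Ricci curvature. We replace the radial direction by the flow of the heat kernel of $M$, and we follow the volume of balls of \emph{all} intermediate sizes along this flow, in several spaces over $M$ at once. The rate of change of these volumes is a partial trace of a single Hessian (Theorem \ref{thm:transport}). The energy of that Hessian is bounded by the volume growth of $M$. The scheme is modeled on the relation between entropy, dimension, and Lyapunov exponents in dynamics \cite{LeY}. On the technical side, we borrow the entropy formula of Ni \cite{Ni}, the pointed entropy as used by Bamler \cite{Bam}, a commutator computation of the kind used by Ambrosio--Trevisan \cite{AT} and Bru\`e--Semola \cite{BS}, and the blow-up method of \cite{AHPT}.

\medskip
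\noindent\textbf{Organization of the paper.} Section \ref{s:pre} collects facts on heat kernels and nilpotent groups. Section \ref{s:flow} contains the analysis; an outline is given in Section \ref{ss:outline}. In Section \ref{s:dist} we prove Theorem \ref{thm:dist} and a sharp counterpart for towers of covers. Theorems \ref{A} and \ref{B} and the examples are in Section \ref{s:pi1}.

\section{Preliminaries}\label{s:pre}

\subsection{Volumes and heat kernels}

Let $W$ be an open manifold of dimension $N$ with $\Ric\ge0$. In Sections \ref{s:pre} and \ref{s:flow}, constants depend only on the dimension unless indicated otherwise. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$. The Bishop--Gromov and Calabi--Yau inequalities \cite{Yau} give
\begin{equation}\label{eq:BG}
C^{-1}\,\frac Rr\le\frac{\vol B_R(x)}{\vol B_r(x)}\le\Big(\frac Rr\Big)^N\qquad(0<r\le R).
\end{equation}
If a group $\Lambda$ acts freely, discretely, and isometrically on $W$, then counting translates of a Dirichlet domain as in \cite{And} gives
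\begin{equation}\label{eq:count}
\vol B^W_r(x)\asymp\vol B_r^{W/\Lambda}(x)\cdot\#\{\lambda\in\Lambda: d(x,\lambda x)\le r\}.
\end{equation}

Let $h_s(x,y)$ be the heat kernel and $H_s$ the heat semigroup. By \cite{LY,Dav,Kot}, with $\rho=d(x,y)/\sqrt s$,
\begin{equation}\label{eq:gauss}
\begin{gathered}
h_s+s^{1/2}|\nabla h_s|+s|\partial_sh_s|+s^2|\partial_s^2h_s|\le\frac{Ce^{-\rho^2/5}}{\vol B_{\sqrt s}(x)},\\
h_s\ge\frac{C^{-1}e^{-\rho^2/3}}{\vol B_{\sqrt s}(x)},\qquad s^{1/2}|\nabla\log h_s|\le C(1+\rho).
\end{gathered}
\end{equation}
These bounds, together with the cut-off functions of \cite{CC0}, justify the integrations by parts below. They also show that both $-\log h_s(x,x)$ and the entropy
$$\mathrm{Ent}_s(x)=-\int h_s(x,y)\log h_s(x,y)\di y$$
differ from $\log\vol B_{\sqrt s}(x)$ by at most $C$. Writing $\Var_sg=H_s(g^2)-(H_sg)^2$, we have the local Poincar\'e inequalities \cite[Section 4.7]{BGL}
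\begin{equation}\label{eq:poinc}
2s|\nabla H_sg|^2\le\Var_sg\le2s\,H_s|\nabla g|^2 .
\end{equation}

Limit spaces are used only in Lemma \ref{lem:typical}, through the following facts.

\begin{thm}\label{thm:limits}
(1) \cite{CC1} A sequence of complete pointed $N$-manifolds with $\Ric\ge0$ and renormalized measures subconverges to an $\mathrm{RCD}(0,N)$ space. At almost every point of the limit, all measured tangent cones are Euclidean.\\
(2) \cite{JLZ,Dav} The two-sided bounds on $h_s$ in \eqref{eq:gauss}, and the bounds on $\nabla h_s$, $\partial_sh_s$, $\partial_s^2h_s$, hold on $\mathrm{RCD}(0,N)$ spaces.\\
(3) \cite{AH,AHT,AHPT} Along a convergent sequence of pointed $\mathrm{RCD}(0,N)$ spaces, the heat kernels converge pointwise. If $x_j\to x$, then $h_s(x_j,\cdot)\to h_s(x,\cdot)$ strongly in $W^{1,2}$. Inner products of the gradients of two such sequences converge strongly in $L^q_{loc}$ for all $q<\infty$.
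\end{thm}

\subsection{Nilpotent groups and escape rate}\label{ss:nil}

For a group $\Gamma$ acting on a pointed covering space $(\widehat M,\hat p)$, we write
$$\Gamma(r)=\{\gamma\in\Gamma:d(\hat p,\gamma\hat p)\le r\}.$$
Modulo $\mathcal N_{i+1}$, the $i$-fold commutator is multilinear. Expanding an exponent in base $m$, we see that all powers up to $m^i$ of an $i$-fold commutator are represented modulo $\mathcal N_{i+1}$ by words of length $O(m)$. Hence every subgroup $\Z^d\le\mathcal N_i/\mathcal N_{i+1}$, acting on $\widehat M=\widetilde M/\mathcal N_{i+1}$, satisfies
\begin{equation}\label{eq:distort}
d(\hat p,\lambda\hat p)=O(|\lambda|^{1/i}).
\end{equation}

Suppose that $\Pi=\pi_1(M,p)$ is infinite. For $\gamma\in\Pi$, let $R_\gamma$ be the least $R$ such that some minimal geodesic from $\tilde p$ to $\gamma\tilde p$ stays within distance $R$ of the orbit $\Pi\tilde p$. The \emph{escape rate} \cite{Pan1} is
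$$E(M,p)=\limsup_{d(\tilde p,\gamma\tilde p)\to\infty}\frac{R_\gamma}{d(\tilde p,\gamma\tilde p)}\le\frac12 .$$
Assume $E(M,p)<E'<\frac12$. An orbit point near the midpoint of this geodesic splits every sufficiently long $\gamma$ into two factors of displacement at most $(\frac12+E')d(\tilde p,\gamma\tilde p)$. Repeating this, we find $r_0$ and $k_0$ such that
\begin{equation}\label{eq:gen}
\Pi(2r)\subseteq\Pi(r)^{k_0}\qquad\text{for all }r\ge r_0 .
\end{equation}
This is all we use about the escape rate. It implies that $\Pi$ is finitely generated. It also passes to subgroups of finite index: write an element of displacement at most $2r$ as a product of $k_0^2$ elements of $\Pi(r/2)$, and insert coset representatives.

\section{Volume of balls along the heat flow}\label{s:flow}

\subsection{Statements and an outline}\label{ss:outline}

Fix an open manifold $(M^n,p)$ with $\Ric\ge0$. We use two logarithmic scales $\sigma\le\tau$, and always write
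$$s=e^{2\sigma},\qquad t=e^{2\tau}.$$
Let $u=h_t(p,\cdot)$ on $M$, and let $\E_\tau$ denote integration against the probability measure $u\di\!\vol$. Put
$$Z=-2t\,\nabla\log u,\qquad A=\nabla Z=-2t\Hess\log u,\qquad\|A\|_\tau^2=\E_\tau|A|^2 .$$
The heat equation reads $\partial_\tau u+\dv(uZ)=0$. We identify symmetric tensors with endomorphisms and use the Hilbert--Schmidt inner product.

\begin{prop}[Energy bound]\label{prop:energy}
As $T\to\infty$,
$$\int_0^T\|A\|_\tau^2\di\tau\le\int_0^T\E_\tau\tr A\di\tau+\frac n2=\log\vol B_{e^T}(p)+O(1).$$
\end{prop}

We will bound $A$ from below by means of the following spaces.

\begin{defn}
Let $\widehat M\to M$ be a normal cover with covering group $\Gamma$, and let $\Lambda\simeq\Z^d$ be central in $\Gamma$. Give $\R^d=\Lambda\otimes\R$ any Euclidean norm $\|\cdot\|$. The associated \emph{suspension} is the quotient by the diagonal action,
$$W=(\widehat M\times\R^d)/\Lambda .$$
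We allow $d=0$, so all normal covers of $M$ are suspensions.
\end{defn}

A suspension has $\Ric\ge0$. The unimodular group $G=(\Gamma\times\R^d)/\Lambda$ acts on it freely, properly, and isometrically, with quotient $M$. We regard $G$-invariant functions and tensors on $W$ as living on $M$ and on $TM\oplus\R^d$. Tensors on $TM$, such as $A$, are extended by zero. By \eqref{eq:BG} and \eqref{eq:count},
\begin{equation}\label{eq:volW}
\vol B_r^W(x)\asymp\frac{r^d\,\vol B_r^{\widehat M}(x)}{\#\{\lambda\in\Lambda:d(x,\lambda x)\le r,\ \|\lambda\|\le r\}} .
\end{equation}

Using the heat kernel of $W$, we define
$$v^W(\tau,\sigma)=-\E_\tau\log h_s(x,x),\qquad P^W_\sigma(x)=2s\int_W\frac{\mathrm d_xh_s(x,y)\otimes\mathrm d_xh_s(x,y)}{h_s(x,y)}\di y .$$
By \eqref{eq:BG} and \eqref{eq:gauss}, uniformly over all suspensions of a given dimension,
\begin{equation}\label{eq:v}
v^W(\tau,\sigma)=\E_\tau\log\vol B^W_{e^\sigma}(x)+O(1),\qquad v^W(\tau,\tau)=\log\vol B^W_{e^\tau}(p)+O(1).
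\end{equation}
The tensor $P_\sigma^W$ is the Fisher information of the heat kernel. One should think of it as the projection onto the directions that are not collapsed at scale $e^\sigma$. Below, $\omega$ denotes a bounded function, depending only on $\dim W$, with $\omega(L)\to0$ as $L\to\infty$.

\begin{prop}[Monotonicity]\label{prop:fisher}
(1) $0\le P^M_\sigma\le P_\sigma^{\widehat M/\Lambda}\le P^W_\sigma\le P_\sigma^{\widehat M}\oplus I\le I$.\\
(2) Let $W_c$ be the suspension defined by the norm $e^{-c}\|\cdot\|$. Then the restriction $P^{W_c}_\sigma|_{TM}$ is non-increasing in $c$, and for $c<c'$,
$$v^{W_c}(\tau,\sigma)-v^{W_{c'}}(\tau,\sigma)=\int_c^{c'}\Big(d-\E_\tau\tr\big(P_\sigma^{W_\xi}|_{\R^d}\big)\Big)\di\xi+O(1).$$
(3) For $\sigma<\sigma'\le\tau$,
$$\E_\tau\big(\tr P^W_{\sigma'}-\tr P^W_\sigma\big)\le\E_\tau\ip{I-P^W_\sigma}{P^W_{\sigma'}}\le\omega(\sigma'-\sigma).$$
\end{prop}

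\begin{thm}[Transport formula]\label{thm:transport}
For every suspension $W$, there is a function $0\le\mathsf e(\tau,\sigma)\le C$ with $\frac1L\int_{\tau-L}^\tau\mathsf e(\tau,\sigma)\di\sigma\le\omega(L)$ for all $\tau$ and $L$, such that for $\sigma\le\tau$,
$$\big|\partial_\sigma v^W-\E_\tau\tr P^W_\sigma\big|\le\mathsf e,\qquad\big|\partial_\tau v^W-\E_\tau\ip{I-P^W_\sigma}{A}\big|\le\mathsf e\,(1+\|A\|_\tau).$$
\end{thm}

In words, the flow changes the volume of a typical ball only by stretching its collapsed directions. We prove the two propositions in Section \ref{ss:props}. The proof of the theorem, in Section \ref{ss:transport}, has three steps.

\noindent\textbf{Step 1.} We write the derivative of $\log h_s(x,x)$ along $Z$ as an exact integral of $A$.

\noindent\textbf{Step 2.} We show that at most points and most scales, the resulting kernel behaves as it does in Euclidean space.

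\noindent\textbf{Step 3.} We integrate against $u$, which is almost constant at scale $e^\sigma$.

\subsection{Energy and monotonicity}\label{ss:props}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $D(\tau)=2t\int|\nabla u|^2/u$. Then $D=\partial_\tau\mathrm{Ent}_t(p)$. As in \cite{Ni}, Bochner's formula gives
$$(\partial_t-\Delta)\frac{|\nabla u|^2}{u}\le-2u\,|\Hess\log u|^2,$$
so $D'\le2D-2\|A\|_\tau^2$. Moreover $D=\E_\tau\tr A$ for almost every $\tau$, and $0\le D\le n$ by the Li--Yau inequality. Now integrate over $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fisher}]
(1) By the Cauchy--Schwarz inequality and its equality case,
\begin{equation}\label{eq:var}
P_\sigma(X,X)=2s\,\sup_g\frac{\ip X{\nabla H_sg}^2}{\Var_sg(x)}\qquad(X\in T_xW),
\end{equation}
where $g$ runs over bounded nonconstant functions. So $P_\sigma\le I$ by \eqref{eq:poinc}. Pullback along each of the maps $\widehat M\times\R^d\to W\to\widehat M/\Lambda\to M$ commutes with $H_s$, so each map restricts the supremum to fewer functions. The tensor of $\widehat M\times\R^d$ is $P_\sigma^{\widehat M}\oplus I$.

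(2) All $W_c$ have the same underlying manifold. Their heat kernel measures are the images of the product of the one on $\widehat M$ with a Gaussian on $(\R^d,\|\cdot\|)$ of variance $2se^{2c}$. Increasing $c$ therefore amounts to convolving with a further Gaussian along the $\R^d$-action. This is a Markov operator that does not depend on $x$. By Jensen's inequality it can only decrease \eqref{eq:var} for $X\in TM$.

Under this convolution, the $c$-derivative of the entropy with respect to a fixed invariant measure is
$$2s\int|\nabla^{\R^d}_yh_s|^2/h_s\di y,$$
computed in $W_c$. By $\R^d$-invariance this equals $\tr(P_\sigma|_{\R^d})$. The Riemannian measure of $W_c$ carries a factor $e^{-cd}$, so $\partial_c\mathrm{Ent}_s=\tr(P_\sigma|_{\R^d})-d$. Integrate in $c$ and apply $\E_\tau$.

(3) The first inequality follows from $\ip{P_\sigma}{P_{\sigma'}}\le\tr P_\sigma$. For the second, rescale so that $\sigma'=0$; we may assume $s\le\frac12$. Let $X=\nabla H_sg$. By \eqref{eq:var} and \eqref{eq:poinc},
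$$P_\sigma(X,X)\ge\frac{|X|^4}{H_s|\nabla g|^2}\ge2|X|^2-H_s|\nabla g|^2 .$$
With the spectral theorem, this gives
$$\int_W(I-P_\sigma)(X,X)\le\|\nabla g\|_{L^2}^2-\|\nabla H_sg\|^2_{L^2}\le2s\|\Delta g\|_{L^2}^2 .$$
For $g=h_{1-s}(\cdot,y)$ we have $X=\nabla h_1(\cdot,y)$, and the right side is at most $Cs/\vol B_1(y)$. Now
$$\ip{I-P_\sigma}{P_0}(x)=2\int_W\frac{(I-P_\sigma)(\nabla_xh_1,\nabla_xh_1)}{h_1(x,y)}\di y .$$
By \eqref{eq:gauss}, the region $d(x,y)>R$ contributes at most $Ce^{-R^2/6}$, and on its complement $1/h_1\le C_R\vol B_1(y)$. So the average of $\ip{I-P_\sigma}{P_0}$ over any unit ball is at most $Ce^{-R^2/6}+C_Rs$. This function is nonnegative and $t\ge1$. By the Gaussian upper bound, the same estimate therefore holds for its expectation, up to a constant factor. Choose $R$ large and then $s$ small.
\end{proof}

\subsection{Proof of the transport formula}\label{ss:transport}

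We lift $Z$ and $u$ to $W$. For $x\in W$, write $K(x)=h_s(x,x)$ and $\phi_r=h_r(x,\cdot)$. Define a function and a symmetric tensor at $z\in W$ by
\begin{align*}
\mathsf a(x,z)&=\frac1{K(x)}\Big(\phi_{s/2}^2+2\int_0^{s/2}\big(\ip{\nabla\phi_r}{\nabla\phi_{s-r}}+\phi_r\Delta\phi_{s-r}\big)\di r\Big)(z),\\
\mathsf T(x,z)&=\frac2{K(x)}\int_0^{s/2}\big(\mathrm d\phi_r\otimes\mathrm d\phi_{s-r}+\mathrm d\phi_{s-r}\otimes\mathrm d\phi_r\big)(z)\di r .
\end{align*}
By \eqref{eq:gauss},
\begin{equation}\label{eq:kernel}
|\mathsf a(x,z)|+|\mathsf T(x,z)|\le C\int_0^{s}\frac{e^{-d(x,z)^2/6r}}{\vol B_{\sqrt r}(z)}\,\frac{\mathrm dr}{\sqrt{rs}} .
\end{equation}

\begin{lem}\label{lem:comm}
If $\|A\|_\tau<\infty$ and $s/t$ is sufficiently small, then
$$-\ip Z{\nabla\log K}(x)=\int_W\ip{\mathsf a(x,z)I-\mathsf T(x,z)}{A(z)}\di z .$$
\end{lem}

\begin{proof}
Let $F(r)=\int\phi_r\ip Z{\nabla\phi_{s-r}}$. By the symmetry of the heat kernel and an integration by parts,
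$$F(0^+)=\tfrac12\ip Z{\nabla K}(x),\qquad F(s/2)=-\tfrac12\int\phi_{s/2}^2\tr A .$$
For smooth $f,g$, the divergence of the vector field
$$\ip Z{\nabla g}\nabla f+\ip Z{\nabla f}\nabla g-\big(\ip{\nabla f}{\nabla g}+f\Delta g\big)Z$$
equals
$$\Delta f\,\ip Z{\nabla g}-f\ip Z{\nabla\Delta g}+2A(\nabla f,\nabla g)-\big(\ip{\nabla f}{\nabla g}+f\Delta g\big)\tr A .$$
Take $f=\phi_r$ and $g=\phi_{s-r}$. The first two terms integrate to $F'(r)$, so
$$F'(r)=\int\big(\ip{\nabla\phi_r}{\nabla\phi_{s-r}}+\phi_r\Delta\phi_{s-r}\big)\tr A-2A(\nabla\phi_r,\nabla\phi_{s-r}).$$
The integrals converge, because $Z$ grows at most linearly and $A$ is square integrable against a much wider Gaussian. Integrate over $r\in(0,s/2)$.
\end{proof}

On any $\mathrm{RCD}(0,N)$ space, define
$$b_s(z)=\Big|\int\mathsf a(x,z)\di x-1\Big|^2+\Big|\int\mathsf T(x,z)\di x-P_\sigma(z)\Big|^2+\big|\partial_\sigma\log h_s(z,z)+\tr P_\sigma(z)\big|^2 .$$
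This function is bounded by $C(N)$. It is invariant under parabolic rescaling and under multiplying the measure by a constant. It vanishes on $\R^k$. Indeed, there $K=(4\pi s)^{-k/2}$ and $P_\sigma=I$, and the semigroup property gives $\int\mathsf a\di x=1$ and $\int\mathsf T\di x=I$.

\begin{lem}\label{lem:typical}
Let
$$\Phi(L)=\sup\int_{-L}^0H_{1-s}b_s(x)\di\sigma,$$
where the supremum is over all pointed open $N$-manifolds $(W,x)$ with $\Ric\ge0$. Then $\Phi(L)/L\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Expand the squares in $b_s$. Each term is an iterated integral of a product of heat kernels, their reciprocals, their time derivatives, and inner products of their gradients. The tails of these integrals are uniformly small by Theorem \ref{thm:limits}(2) and \eqref{eq:kernel}. Along a convergent sequence of spaces, $\partial_sh_s$ converges together with $h_s$, since $\partial_s^2h_s$ is bounded. Theorem \ref{thm:limits}(3) then shows that, for fixed $s\in(0,1)$, both $H_{1-s}b_s(x)$ and the averages of $b_s$ over balls are continuous under pointed measured Gromov--Hausdorff convergence.

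Let $(Y,y)$ be a limit of manifolds as in the statement. Blowing up, we see that the average of $b_s$ over $B_{\sqrt s}(z)$ tends to $0$ as $s\to0$, for almost every $z\in Y$. By Fubini's theorem and volume doubling, $b_s\to0$ in $L^1_{loc}(Y)$. Hence $H_{1-s}b_s(y)\to0$.

Fix $\varepsilon>0$. By compactness and the above, there is $l_0$ such that every $(W,x)$ admits some $l\in[1,l_0]$ with
$$\int_{-l}^0H_{1-s}b_s(x)\di\sigma\le\varepsilon l .$$
For $L>l_0$, the semigroup property and scaling give
$$\int_{-L}^{-l}H_{1-s}b_s\di\sigma=H_{1-e^{-2l}}\Big(\int_{-L}^{-l}H_{e^{-2l}-s}\,b_s\di\sigma\Big)\le\Phi(L-l).$$
Thus $\Phi(L)\le\sup_{1\le l\le l_0}\big(\varepsilon l+\Phi(L-l)\big)$. By induction, $\Phi(L)\le\varepsilon L+Cl_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transport}]
Set $\mathsf e=C(\E_\tau b_s)^{1/2}+Ce^{\sigma-\tau}$. We have
$$\E_\tau b_s=H_tb_s(p)\le H_{t-s}b_s(p)+Cs/t .$$
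So the average of $\mathsf e$ is as claimed, by Lemma \ref{lem:typical} and the Cauchy--Schwarz inequality. The estimate for $\partial_\sigma v^W$ follows from the last term of $b_s$.

Next, $\partial_\tau v^W=-\E_\tau\ip Z{\nabla\log K}$. This is $O(e^{\tau-\sigma})$ by \eqref{eq:gauss}, so we may assume that $\epsilon=e^{\sigma-\tau}$ is small. We insert Lemma \ref{lem:comm}. The integrand is invariant under the diagonal action of the unimodular group $G$, so integration over $(x,z)\in M\times W$ may be replaced by integration over $(x,z)\in W\times M$:
$$\partial_\tau v^W=\int_M\Big\langle\int_W\big(\mathsf a(x,z)I-\mathsf T(x,z)\big)\frac{u(x)}{u(z)}\di x,\ A(z)\Big\rangle\,u(z)\di z .$$
Put $\rho=d(x,z)/\sqrt s$ and $\zeta=d_M(p,z)/\sqrt t$. By \eqref{eq:gauss},
$$|\log u(x)-\log u(z)|\le C\epsilon\rho\,(1+\zeta+\epsilon\rho).$$
The variable $\rho$ has Gaussian tails with respect to the kernel \eqref{eq:kernel}, and $\zeta$ has Gaussian tails with respect to $u$. Hence replacing $u(x)/u(z)$ by $1$ causes an error of at most $C\epsilon\|A\|_\tau$. After this replacement, the inner integral differs from $I-P_\sigma(z)$ by at most $C\,b_s(z)^{1/2}$. The Cauchy--Schwarz inequality completes the proof.
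\end{proof}

\section{Distortion estimates}\label{s:dist}

\subsection{Statements and remarks}

In this section we prove Theorem \ref{thm:dist} and the following sharp counterpart. From now on, constants may depend on $M$ and on the covers.

\begin{thm}\label{thm:tower}
Let $M^n$ be open with $\Ric\ge0$. Let $M_0=M,M_1,\dots,M_\ell$ be normal covers of $M$ with $M_{i-1}=M_i/\Lambda_i$, where $\Lambda_i=\Z^{d_i}$ is central in the covering group of $M_i\to M$. Suppose there is $c_0>0$ such that for each $i$ and all large $r$:\\
(1) $\#\Lambda_i(r)\ge c_0r^{id_i}$;\\
(2) there is a centered ellipsoid $\mathcal E_i(r)\subseteq\R^{d_i}$, containing the ball of radius $c_0r$, with
$$\vol\mathcal E_i(r)\ge c_0\,\#\Lambda_i(r),\qquad\Lambda_i\cap\xi\,\mathcal E_i(r)\subseteq\Lambda_i(\xi r)\quad\text{for all }\xi\ge1 .$$
Then $\lord(M)\ge1+\sum(i-1)^2d_i$ and $n\ge1+\sum(2i-1)^2d_i$.
\end{thm}

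\begin{rem}
In Wei's examples, $A$ has eigenvalue about $1$ in the radial direction and about $1-i$ along the $i$-th layer of the group. Under condition (2) we recover these eigenvalues on average. Without (2), the set $\Lambda(r)$ might be a progression of rank greater than $d$, and could then grow quickly with no contraction at all. The point of Theorem \ref{thm:dist} is that this alternative forces additional \emph{positive} eigenvalues of $A$, which cost almost as much energy.
\end{rem}

\subsection{Proof of the general distortion estimate}

We prove Theorem \ref{thm:dist}. Let $W_c$ be the suspension defined by the norm $e^{-c}|\cdot|$ on $\R^d$. For $\beta\in[0,1]$ and $\kappa>0$, consider the $\tau$-dependent tensors
$$P(\beta,\kappa)=P^{W_{\kappa\tau}}_{\beta\tau},\qquad P^M(\beta)=P^M_{\beta\tau} .$$
We average functions of $\tau$ by
$$[F]=\lim_{T\to\infty}\frac1{\log T}\int_1^TF(\tau)\frac{\mathrm d\tau}\tau,$$
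along a sequence of $T$ for which all the limits below exist.

Write $A=A_+-A_-$ for the decomposition into positive and negative parts, and set $\nu_\pm=[\E_\tau|A_\pm|^2]$. Proposition \ref{prop:energy} and an integration by parts give
\begin{equation}\label{eq:budget}
\nu_++\nu_-\le\uord(M).
\end{equation}
By \eqref{eq:BG}, \eqref{eq:volW}, and \eqref{eq:v}, we have $|v^{W_c}(\tau,\sigma)|\le C\tau$ for $0\le\sigma\le\tau$ and $\tau\ge1$. Moreover, $v^{W_c}(\tau,\sigma)$ is uniformly Lipschitz in $(\sigma,c)$ up to a bounded additive error. So we may define
$$m(\beta,\kappa)=\big[\tau^{-1}v^{W_{\kappa\tau}}(\tau,\beta\tau)\big],\qquad q=[\E_\tau\tr P(\beta,\kappa)],\qquad a=[\E_\tau\ip{P(\beta,\kappa)}A].$$
The first is a locally uniform limit, and $m$ is bounded and Lipschitz. The other two are weak-$*$ limits in $L^\infty$ of the variables $(\beta,\kappa)$. We define $m^M(\beta)$, $q^M(\beta)$, $a^M(\beta)$ in the same way, and we put
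$$g(\kappa)=m(1,\kappa),\qquad y(\kappa)=g(\kappa)-\int_0^1m(\beta,\kappa)\di\beta .$$

\begin{lem}\label{lem:pde}
The following hold almost everywhere.\\
(1) $q=\partial_\beta m$ and $a=m^M(1)-m+\beta\,\partial_\beta m+\kappa\,\partial_\kappa m$. In particular $y=\int_0^1\beta q\di\beta$.\\
(2) $q^M\ge1$ and $a^M\ge\beta q^M$.\\
(3) $g'(\kappa)=-d$ for $0<\kappa<\alpha$.
\end{lem}

\begin{proof}
(1) Let $\varphi(\beta,\kappa)$ be a test function. The errors in Theorem \ref{thm:transport} tend to zero after integration in $\beta$, uniformly in $c$. Integrating by parts in $\beta$ gives $q=\partial_\beta m$.

For the second identity, change variables to $(\tau,\sigma,c)=(\tau,\beta\tau,\kappa\tau)$. The measure $\varphi\di\beta\di\kappa\di\tau/\tau$ becomes $\tau^{-3}\varphi(\sigma/\tau,c/\tau)\di\sigma\di c\di\tau$, and
$$-\partial_\tau\big(\tau^{-3}\varphi(\sigma/\tau,c/\tau)\big)=\tau^{-4}(3\varphi+\beta\partial_\beta\varphi+\kappa\partial_\kappa\varphi).$$
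We integrate $\partial_\tau v^{W_c}$ by parts at fixed $(\sigma,c)$. The boundary terms are bounded, so they disappear on division by $\log T$. We obtain
$$[\E_\tau\tr A]-a=m-\beta\partial_\beta m-\kappa\partial_\kappa m .$$
Finally, $[\E_\tau\tr A]=m^M(1)$ by Proposition \ref{prop:energy} and \eqref{eq:v}.

(2) In the same way, $q^M=\partial_\beta m^M$ and $a^M=m^M(1)-m^M(\beta)+\beta q^M$. The lower bound in \eqref{eq:BG} gives $m^M(1)-m^M(\beta)\ge1-\beta$. Also $q^M$ is non-increasing, by Proposition \ref{prop:fisher}(3). Both claims follow.

(3) Let $\kappa<\alpha$, and let $r=e^\tau$ be large. The elements of $\Lambda$ with $e^{-\kappa\tau}|\lambda|\le r$ are those with $|\lambda|\le r^{1+\kappa}$. By hypothesis, all of them lie in $\Lambda(r)$. So by \eqref{eq:volW} and \eqref{eq:v},
$$v^{W_{\kappa\tau}}(\tau,\tau)=\log\vol B_r^{\widehat M}(\hat p)-d\kappa\tau+O(1).\qedhere$$
\end{proof}

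Define $z$ by $\nu_+=1+2z$.

\begin{lem}\label{lem:plus}
For almost every $\kappa>0$ we have $-\kappa y'(\kappa)\le z/2$. Moreover $z\ge0$.
\end{lem}

\begin{proof}
Take $0<\gamma<\gamma'<1$ and $\kappa>0$, and abbreviate $P_\beta=P(\beta,\kappa)$. Put
$$R_\beta=P_\beta-P_\gamma,\qquad S=\int_0^\gamma R_\beta\di\beta,\qquad Q=P^M(\gamma').$$
Let $\epsilon_\beta=\ip{I-P_\beta}{P_\gamma}^{1/2}$. Since $|(I-P_\beta)P_\gamma|\le\epsilon_\beta$, we have
$$P_\gamma\le P_\beta P_\gamma P_\beta+2\epsilon_\beta I\le P_\beta+2\epsilon_\beta I .$$
Hence $-2\epsilon_\beta I\le R_\beta\le I$. Set $\epsilon=\int_0^\gamma\epsilon_\beta\di\beta+\ip{I-P_\gamma}{P_{\gamma'}}$. By Proposition \ref{prop:fisher}(3), $\E_\tau\epsilon^2\to0$ as $\tau\to\infty$.

For $\beta'<\beta$ we use $\ip{R_{\beta'}}{R_\beta}\le\tr R_\beta+C\epsilon_\beta$. We also have $R_\beta\le I-P_\gamma$ and $0\le Q\le P_{\gamma'}$. These give
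$$|S|^2\le2\int_0^\gamma\beta\tr R_\beta\di\beta+C\epsilon,\qquad\ip SQ\le\epsilon,\qquad|Q|^2\le\tr Q .$$
As $2S+Q\ge-C\epsilon I$, expanding $|A_+-(2S+Q)|^2\ge0$ yields
\begin{equation}\label{eq:plus}
|A_+|^2\ge4\Big(\ip SA-2\int_0^\gamma\beta\tr R_\beta\di\beta\Big)+2\ip QA-\tr Q-C\epsilon(1+|A|).
\end{equation}

Apart from the error, the right side is linear in the tensors $P$. So we may apply $[\E_\tau\,\cdot\,]$, weakly in $(\gamma,\gamma',\kappa)$. Let
$$y_\gamma(\kappa)=\int_0^\gamma\beta q\di\beta=\gamma\,m(\gamma,\kappa)-\int_0^\gamma m\di\beta .$$
By Lemma \ref{lem:pde}(1), the two terms in the parentheses of \eqref{eq:plus} have limits
\begin{align*}
\int_0^\gamma\big(a(\beta,\kappa)-a(\gamma,\kappa)\big)\di\beta&=2y_\gamma-\gamma^2q(\gamma,\kappa)-\kappa y_\gamma',\\
2\int_0^\gamma\beta\big(q(\beta,\kappa)-q(\gamma,\kappa)\big)\di\beta&=2y_\gamma-\gamma^2q(\gamma,\kappa).
\end{align*}
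With Lemma \ref{lem:pde}(2), we obtain $\nu_+\ge-4\kappa y_\gamma'(\kappa)+2\gamma'-1$ for almost all $(\gamma,\gamma',\kappa)$ with $\gamma'>\frac12$. As $\gamma\to1$, the functions $y_\gamma$ converge uniformly to $y$. This proves the first claim. If $z$ were negative, $y$ would be unbounded.
\end{proof}

\begin{lem}\label{lem:minus}
For every $\eta\ge0$ we have $\nu_-\ge2\eta(\alpha d-z)-\eta^2(d+z)$.
\end{lem}

\begin{proof}
Let $0<\kappa_0<\alpha$. We use a bar for the average over $\kappa\in(\kappa_0,\infty)$ with respect to the probability measure $\kappa_0\kappa^{-2}\di\kappa$. For bounded Lipschitz $f$,
\begin{equation}\label{eq:bar}
\overline{f-\kappa f'}=f(\kappa_0).
\end{equation}
By Lemma \ref{lem:plus},
\begin{equation}\label{eq:ybar}
y(\kappa_0)-\bar y\le\tfrac z2\,\overline{\log(\kappa/\kappa_0)}=\tfrac z2 .
\end{equation}

Define tensors on $TM$ by
$$U_\beta=P(\beta,\kappa_0)|_{TM}-\overline{P(\beta,\kappa)|_{TM}},\qquad U=\int_0^1U_\beta\di\beta .$$
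By Proposition \ref{prop:fisher}(1,2), $0\le U_\beta\le I$. The $\R^d$-block of each $P$ has trace between $0$ and $d$, so
$$\tr U_\beta\le d+\tr P(\beta,\kappa_0)-\overline{\tr P(\beta,\kappa)} .$$
As before, $|U|^2\le2\int_0^1\beta\tr U_\beta\di\beta$. Expanding $|A_--\eta U|^2\ge0$, we find
\begin{equation}\label{eq:minus}
|A_-|^2\ge-2\eta\ip UA-\eta^2\Big(d+2\int_0^1\beta\big(\tr P(\beta,\kappa_0)-\overline{\tr P(\beta,\kappa)}\big)\di\beta\Big).
\end{equation}

We apply $[\E_\tau\,\cdot\,]$, weakly in $\kappa_0$. The term in large parentheses becomes $d+2(y(\kappa_0)-\bar y)$, which is at most $d+z$. By Lemma \ref{lem:pde}(1),
$$\int_0^1a\di\beta=m^M(1)+y+(y-\kappa y')-(g-\kappa g').$$
Hence, by \eqref{eq:bar}, the limit of $\ip UA$ is
$$\int_0^1\big(a(\beta,\kappa_0)-\overline{a(\beta,\kappa)}\big)\di\beta=\big(y(\kappa_0)-\bar y\big)-\kappa_0y'(\kappa_0)+\kappa_0g'(\kappa_0).$$
By \eqref{eq:ybar}, Lemma \ref{lem:plus}, and Lemma \ref{lem:pde}(3), this is at most $z-\kappa_0d$ for almost every $\kappa_0$. Insert both bounds in \eqref{eq:minus} and let $\kappa_0\to\alpha$.
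\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
By \eqref{eq:budget} and Lemma \ref{lem:minus},
$$\uord(M)\ge1+(2\eta\alpha-\eta^2)d+(2-2\eta-\eta^2)z .$$
The last term is nonnegative for $0\le\eta\le\sqrt3-1$.
\end{proof}

\subsection{Proof of the sharp distortion estimate}

We prove Theorem \ref{thm:tower}. Let $T\to\infty$ along a sequence for which the radii $e^T$ realize $\lord(M)$. We now use the ordinary average
$$\{F\}=\frac1T\int_0^T\E_\tau F\di\tau .$$
Proposition \ref{prop:energy} gives
\begin{equation}\label{eq:budget2}
\limsup_{T\to\infty}\,\{|A|^2\}\le\lord(M),\qquad\limsup_{T\to\infty}\,\{|A-\tfrac12I|^2\}\le\tfrac n4,
\end{equation}
where $I$ is the identity of $TM$. Let $\delta$ run over the reciprocals of perfect squares. In this subsection, $o(1)$ denotes an error that vanishes when first $T\to\infty$ and then $\delta\to0$.

\begin{lem}\label{lem:layers}
There are tensors $U_0,\dots,U_\ell\ge0$ on $TM$, depending on $\tau,T,\delta$, such that $\sum U_i\le I$ and
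\begin{align*}
\{\tr U_0\}&\ge1-o(1),&\{\ip{U_0}{I-A}\}&=o(1),\\
\{\tr U_i\}&\le d_i+o(1),&\{\ip{U_i}{I-A}\}&\ge i\,d_i-o(1)\qquad(i\ge1).
\end{align*}
\end{lem}

\begin{proof}
For $\xi>0$, let $P^W[\xi]$ be the average of $P^W_\sigma$ over $\sigma\in[\tau-\xi T,\tau]$. By Proposition \ref{prop:fisher}(3), for fixed $\xi<\xi'$,
\begin{equation}\label{eq:mono}
\E_\tau\tr P^W[\xi]\le\E_\tau\tr P^W[\xi']+\epsilon_T,
\end{equation}
where $\epsilon_T\to0$ uniformly in $W$ and $\tau$. Passing to a subsequence, we may assume that $\{\tr P^{M_i}[\xi]\}$ converges for all $i$ and all rational $\xi$. The limit is bounded and monotone in $\xi$, so it converges as $\xi\to0$. Therefore
\begin{equation}\label{eq:gap}
\{\tr P^{M_i}[\sqrt\delta]-\tr P^{M_i}[\delta^2]\}=o(1).
\end{equation}

\textbf{Step 1. The tensor $U_0$.} Set $U_0=P^M[\delta^2]$. The trace bound follows from Theorem \ref{thm:transport} and the lower bound in \eqref{eq:BG}. Next, integrate $(\partial_\tau+\partial_\sigma)v^M$ over the region $0\le\tau\le T$, $0\le\tau-\sigma\le\delta^2T$. In this region $v^M(\tau,\sigma)=v^M(\tau,\tau)+O(\delta^2T)$. By Theorem \ref{thm:transport} and Proposition \ref{prop:energy},
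$$\{\tr A+\ip{U_0}{I-A}\}=T^{-1}v^M(T,T)+o(1)=\{\tr A\}+o(1).$$

\textbf{Step 2. Definition of $U_i$.} Fix $i\ge1$, and write $d=d_i$, $M'=M_{i-1}$, and $w(\tau)=\log\#\Lambda_i(e^\tau)$. Let $\tau_j=j\delta T$. For $1\le j<1/\delta$ and $c\in[-\delta T,0]$, let $W_{j,c}$ be the suspension of $(M_i,\Lambda_i)$ for the norm whose ball of radius $e^{\tau_j}$ is $e^c\mathcal E_i(e^{\tau_j})$. For $\tau\in[\tau_j,\tau_{j+1})$ define
$$R=\frac1{\delta T}\int_{-\delta T}^0P^{W_{j,c}}[\delta^2]\di c-P^{M'}[\delta^2],\qquad U_i=R|_{TM},$$
where the $\R^d$-factors are identified by scaling. For $\tau<\tau_1$ put $R=0$. By Proposition \ref{prop:fisher}(1), we have $R\ge0$ and
$$0\le U_i\le P^{M_i}[\delta^2]-P^{M_{i-1}}[\delta^2].$$
Summing over $i$ gives $\sum_{i\ge0}U_i\le I$.

Let $J=v^{W_{j,c}}-v^{M'}$. By \eqref{eq:count}, \eqref{eq:volW}, and \eqref{eq:v},
\begin{equation}\label{eq:J1}
J(\tau,\sigma)\ge d\sigma-C .
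\end{equation}
Condition (2) implies $\log\vol\mathcal E_i(e^{\tau_j})=w(\tau_j)+O(1)$. For $\tau\ge\tau_j$, the ellipsoid $e^{\tau-\tau_j+c}\mathcal E_i(e^{\tau_j})$ contains the ball of radius $c_0$, so its number of lattice points is comparable to its volume. All of these points belong to $\Lambda_i(e^\tau)$. Thus, for $\tau\in[\tau_j,\tau_{j+1}]$,
\begin{equation}\label{eq:J2}
J(\tau,\tau)=w(\tau)-w(\tau_j)+d(\tau_j-c)+O(1)\le d\tau+C\delta T .
\end{equation}
The last inequality uses $w(\tau)-w(\tau_j)\le n(\tau-\tau_j)+C$, which follows from \eqref{eq:BG} and \eqref{eq:count}.

\textbf{Step 3. The trace of $R$.} By \eqref{eq:J1} and \eqref{eq:J2},
$$\frac{J(\tau,\tau)-J(\tau,\tau-\sqrt\delta\,T)}{\sqrt\delta\,T}\le d+C\sqrt\delta .$$
By Theorem \ref{thm:transport}, the left side equals $\E_\tau\tr\big(P^{W_{j,c}}[\sqrt\delta]-P^{M'}[\sqrt\delta]\big)+o(1)$. We use \eqref{eq:mono} for $W_{j,c}$ and \eqref{eq:gap} for $M'$ to replace $\sqrt\delta$ by $\delta^2$. This gives $\{\tr R\}\le d+o(1)$.

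Next, if $0\le\tau-\sigma\le\delta^2T$, then \eqref{eq:J2} gives
$$v^{W_{j,-\delta T}}(\tau,\sigma)-v^{W_{j,0}}(\tau,\sigma)=d\,\delta T+O(\delta^2T).$$
By Proposition \ref{prop:fisher}(2), $\{\tr(R|_{\R^d})\}=o(1)$. So $\{\tr U_i\}=\{\tr R\}+o(1)\le d+o(1)$.

\textbf{Step 4. The pairing with $A$.} Integrate $(\partial_\tau+\partial_\sigma)J$ over $\tau_j\le\tau\le\tau_{j+1}$, and average over $0\le\tau-\sigma\le\delta^2T$ and over $c$. By \eqref{eq:J2}, the result is $w(\tau_{j+1})-w(\tau_j)+O(\delta^2T)$. Summing over $j$ and using Theorem \ref{thm:transport}, we obtain
$$\{\tr R-\ip RA\}=\frac{w(T)-w(\delta T)}T+o(1)\ge i\,d-o(1),$$
by condition (1). Since $\ip RA=\ip{U_i}A$, Step 3 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Let $\theta\in\{0,\frac12\}$ and $B=A-\theta I$. For every real $\mu$ we have $B^2\ge2\mu B-\mu^2I$. Taking $\mu=1-\theta$, Lemma \ref{lem:layers} gives
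$$\{\ip{U_0}{B^2}\}\ge(1-\theta)^2-o(1).$$
For $i\ge1$, the same lemma gives
$$-\{\ip{U_i}B\}=\{\ip{U_i}{I-A}-(1-\theta)\tr U_i\}\ge(i-1+\theta)d_i-o(1).$$
Taking $\mu=-(i-1+\theta)$, we get $\{\ip{U_i}{B^2}\}\ge(i-1+\theta)^2d_i-o(1)$. Since $\sum U_i\le I$,
$$\{|A-\theta I|^2\}\ge(1-\theta)^2+\sum_{i\ge1}(i-1+\theta)^2d_i-o(1).$$
Comparing with \eqref{eq:budget2}, we obtain the volume estimate for $\theta=0$ and the dimension estimate for $\theta=\frac12$.
\end{proof}

\section{Structure of fundamental groups}\label{s:pi1}

Passing to a finite cover changes $\vol B_r(p)$ by a bounded factor and does not change the numbers $d_i$. We do so freely below.

\begin{proof}[Proof of Theorem \ref{A}]
By \cite{KW}, we may assume that $\pi_1(M)=\mathcal N$ is nilpotent. Let $\widehat M=\widetilde M/\mathcal N_{i+1}$. For every integer $d\le d_i$, the central subgroup $\mathcal N_i/\mathcal N_{i+1}$ of the covering group contains a copy of $\Z^d$. By \eqref{eq:distort}, Theorem \ref{thm:dist} applies with $\alpha=i-1$ and $\eta=\sqrt3-1$. Since $2\eta+\eta^2=2$, it gives
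$$\uord(M)\ge1+(2\eta i-2)d .$$
The ratio $(2\eta i-2)/(i-1)$ increases with $i$ and equals $4\sqrt3-6$ at $i=2$. This proves both inequalities.

Consequently $d_i=0$ for all $i>\ell$, where $\ell$ is the integer part of $(\uord(M)+1)/2\eta$. So $\mathcal N_{\ell+1}$ is a torsion group. A finitely generated subgroup of $\mathcal N$ has a torsion-free subgroup of finite index, and the latter has step at most $\ell$. Finally, $1/2\eta<0.69$.
\end{proof}

For Theorem \ref{B}, we show that \eqref{eq:gen} makes the sets $\Gamma(r)$ essentially convex. This is a discrete counterpart of Pan's description of asymptotic orbits under non-maximal escape rate \cite{Pan2}.

Let $\Gamma=\pi_1(M)$ be finitely generated, torsion-free, and nilpotent of step $\ell$. It is a lattice in a simply connected nilpotent Lie group $\exp\mathfrak n$, of dimension $k$. Let $\Omega^j_r\subseteq\mathfrak n$ be the convex hull of all iterated brackets of at least $j$ elements of $\log\Gamma(r)$, and put $\Omega_r=\Omega^1_r$. For large $r$, this is a compact symmetric neighborhood of $0$. We have $[\Omega_r^j,\Omega_r^{j'}]\subseteq\Omega_r^{j+j'}$. Replacing one entry of a bracket by its $m$-th power shows that
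\begin{equation}\label{eq:scale}
m\,\Omega_r\subseteq\Omega_{mr}\qquad(m=1,2,\dots).
\end{equation}

\begin{lem}\label{lem:convex}
If $\Gamma$ satisfies \eqref{eq:gen}, then there is $C$ such that for all large $r$,
$$\Gamma(r)\subseteq\Gamma\cap\exp\Omega_r\subseteq\Gamma(Cr).$$
\end{lem}

\begin{proof}
The first inclusion holds by definition. By \eqref{eq:gen} and the Baker--Campbell--Hausdorff formula, $\log\Gamma(2r)\subseteq C\Omega_r$. Hence
\begin{equation}\label{eq:double}
\Omega_{2r}\subseteq C\Omega_r .
\end{equation}

\textbf{Claim.} Let $C_0=\ell(k+1)$. For every $K$ there is $K'$, independent of $r$, such that
$$\exp(K\Omega_r)\subseteq\Gamma(K'r)\cdot\exp(C_0\Omega_r).$$
Suppose that $g=\exp(X+Y)$, with $X\in(j-1)(k+1)\Omega_r$ and $Y\in K_j\Omega_r^j$. By Carath\'eodory's theorem, $Y=\sum_{a=0}^kt_aY_a$, where $0\le t_a\le K_j$ and each $Y_a$ is a bracket of at least $j$ elements of $\log\Gamma(r)$. Let $\gamma_a$ be the corresponding group commutator, so that $\log\gamma_a\in Y_a+C\Omega_r^{j+1}$. Put $\gamma=\prod_a\gamma_a^{\lfloor t_a\rfloor}\in\Gamma(CK_jr)$. Then
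$$\log(\gamma^{-1}g)=X+\sum_a(t_a-\lfloor t_a\rfloor)Y_a+Y',\qquad Y'\in K_{j+1}\Omega_r^{j+1},$$
with $K_{j+1}$ independent of $r$. Indeed, every bracket in the Baker--Campbell--Hausdorff expansion has an entry in a bounded multiple of $\Omega_r^j$. Starting with $j=1$ and $X=0$, we obtain the claim after $\ell$ steps.

Fix an integer $m\ge2C_0$ and let $g\in\Gamma\cap\exp\Omega_r$. By \eqref{eq:double}, $\Omega_r\subseteq K\Omega_{r/m}$ for a fixed $K$. By the claim and \eqref{eq:scale}, we can write $g=\gamma g'$ with $\gamma\in\Gamma(K'r)$ and $g'\in\Gamma\cap\exp\Omega_{r/2}$. We repeat this until the radius is bounded, at which point the remaining factor lies in a fixed finite set. Summing a geometric series gives $g\in\Gamma(Cr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Section \ref{ss:nil} and \cite{Mil,Gro}, we may assume that $\Gamma=\pi_1(M)$ is as in Lemma \ref{lem:convex}. Let $\mathfrak n_i$ be the lower central series of $\mathfrak n$, and put
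$$\Gamma_i=\Gamma\cap\exp\mathfrak n_i,\qquad M_i=\widetilde M/\Gamma_{i+1},\qquad\Lambda_i=\Gamma_i/\Gamma_{i+1}.$$
Then $\Lambda_i\simeq\Z^{d_i}$ is a lattice in $\mathfrak n_i/\mathfrak n_{i+1}$ and is central in $\Gamma/\Gamma_{i+1}$. The $i$-th term of the lower central series of $\Gamma$ has finite index in $\Gamma_i$. So \eqref{eq:distort} gives condition (1) of Theorem \ref{thm:tower}.

Let $O_r$ be the image of $\Omega_r\cap\mathfrak n_i$ in $\mathfrak n_i/\mathfrak n_{i+1}$. It is a symmetric convex body containing $\Lambda_i(r)$. By \eqref{eq:scale}, $mO_r\subseteq O_{mr}$, so $O_r$ contains a ball of radius comparable to $r$. In particular $\vol O_r\ge C^{-1}\#\Lambda_i(r)$.

Conversely, let $\lambda\in\Lambda_i\cap O_r$ be the image of $X\in\Omega_r\cap\mathfrak n_i$. The group $\Gamma_{i+1}$ is cocompact in $\exp\mathfrak n_{i+1}$. Hence $\lambda$ has a representative in $\Gamma_i$ that differs from $\exp X$ by an element of a fixed compact set. This representative lies in $\exp(C\Omega_r)$. By \eqref{eq:scale} and Lemma \ref{lem:convex}, $\lambda\in\Lambda_i(C'r)$.

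It follows that a small fixed multiple of the John ellipsoid of $O_r$ satisfies condition (2). Theorem \ref{thm:tower} now gives both estimates.
\end{proof}

We finish with the examples. They use Wei's construction \cite{Wei}, with exponents chosen to minimize the volume growth.

\begin{exmp}\label{ex}
Let $\Gamma\le\exp\mathfrak n$ be a nonabelian lattice, and let $\nu>1+\sum(i-1)^2d_i$. Note that $\nu>2$. Put $\alpha_i=i(1+\delta)-1$, with $\delta>0$ so small that $\nu-1>\sum d_i\alpha_i^2$. For a large integer $q$, define $\gamma\in(0,1)$ by
$$q\gamma=\nu-1+\sum d_i\alpha_i .$$
If $q$ is large enough, then
\begin{equation}\label{eq:ex}
q\gamma(1-\gamma)>\sum d_i\alpha_i(\alpha_i+1).
\end{equation}
Choose complements $\mathfrak n_i=\mathfrak v_i\oplus\mathfrak n_{i+1}$ and inner products $g_i$ on $\mathfrak v_i$, extended by left translation. With $\psi=1+r^2$, consider on $M=\R^{q+1}\times(\Gamma\backslash\exp\mathfrak n)$ the complete smooth metric
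$$\mathrm dr^2+f^2g_{S^q}+\sum_if_i^2g_i,\qquad f=r\,\psi^{-(1-\gamma)/2},\qquad f_i=\varepsilon^{i-1}\psi^{-\alpha_i/2}.$$

For $l\ge i+j$ we have $f_l/(f_if_j)\le\varepsilon\psi^{-1/2}$. So the Ricci tensor $\Ric^r$ of the nilmanifold fiber satisfies $|\Ric^r|\le C\varepsilon^2/\psi$. The mixed terms $\Ric(\partial_r,X)$, $X\in\mathfrak n$, vanish by the Codazzi equation, because the shape operator is scalar on each $\mathfrak v_i$ while $\mathrm{ad}_X$ is strictly triangular. The mixed terms involving $S^q$ vanish by symmetry. For $X=\sum X_i$ with $X_i\in\mathfrak v_i$, and for a unit vector $Y$ tangent to $S^q$, we compute
\begin{align*}
\psi^2\,\Ric(\partial_r,\partial_r)&=q(1-\gamma)(3+\gamma r^2)+\sum d_i\alpha_i\big(1-(\alpha_i+1)r^2\big),\\
\Ric(X,X)&=\Ric^r(X,X)+\frac{1+q+(\nu-2)r^2}{\psi^2}\sum\alpha_i|X_i|^2,\\
\Ric(Y,Y)&=-\frac{f''}f+(q-1)\frac{1-f'^2}{f^2}-\frac{f'}f\sum d_i\frac{f_i'}{f_i}.
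\end{align*}
The first expression is positive by \eqref{eq:ex}. The second is positive for small $\varepsilon$, since $\nu>2$. The third is positive because $-f''/f=(1-\gamma)(3+\gamma r^2)/\psi^2$, $0<f'\le1$, and $f_i'\le0$.

Thus $\Ric>0$ and $\pi_1(M)=\Gamma$. The level sets of $r$ have diameter $O(r^\gamma)$, and their volume is asymptotic to a constant times $r^{\nu-1}$. So $M$ has sublinear diameter growth, $\vol B_r(p)\sim Cr^\nu$, and $\RV(s)=s^\nu$.
\end{exmp}

\end{document}
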